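\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=26mm]{geometry}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\HS}{\mathrm{HS}}
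\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\title{\vspace{-7mm}The Lower Tail of Banach-Space-Valued\\Gaussian Chaoses of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-12mm}
\begin{abstract}
Let $X$ be a Gaussian chaos of order $d$ in an arbitrary normed space, let $M=\E\norm X$, and let $\sigma$ be the coefficient of $\sqrt p$ in the moment formula of Adamczak, Lata{\l}a and Meller. We prove that $\PP\{\norm X\le\varepsilon M\}\le(C_d\varepsilon)^{c_d(M/\sigma)^2}$ for all $\varepsilon>0$. Thus the higher powers of $p$, which govern the upper tail, play no part in the lower tail, and the moments of $X$ remain comparable to $M$ down to the negative order $-c_d(M/\sigma)^2$. The exponent is optimal up to $c_d$. This extends the small-ball estimate of Lata{\l}a and Oleszkiewicz from Gaussian vectors to every order, and gives a lower-tail Hanson--Wright bound in Banach spaces with no operator-norm term. The proof joins a tilted Gaussian measure to the Gaussian measure by an analytic family of martingales and applies Harnack's inequality in the parameter.
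\end{abstract}

\section{The small-ball estimate}

Let $F$ be a real normed space and let $A:(\R^n)^d\to F$ be a nonzero $d$-linear map, also viewed as a linear map on the tensor product. Only the finite-dimensional span of its values is used. We write $\abs{\cdot}$ for the Euclidean norm of a vector or tensor, and $g_1,\dots,g_d$ for independent standard Gaussian vectors in $\R^n$. For $J\subset[d]$ and $x\in(\R^n)^{\otimes J}$, the vector $A(x,g_{J^c})$ is obtained by placing $x$ in the slots of $J$ and $g_j$ in every other slot $j$. Define
\begin{align}
 X&=A(g_1,\dots,g_d),& M&=\E\norm X,\label{eq:XM}\\
 \sigma_J&=\sup_{\abs x\le1}\E\norm{A(x,g_{J^c})},&
 \sigma&=\max_{J\ne\varnothing}\sigma_J,\qquad k=(M/\sigma)^2.\label{eq:sigma}
\end{align}
For real $p\ne0$ put $\norm X_p=(\E\norm X^p)^{1/p}$. The positive constants $c_d,C_d$, and those implicit in $\asymp_d$, depend on $d$ alone.

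\begin{theorem}\label{thm:main}
For every such map and every $\varepsilon>0$,
\begin{equation}
 \boxed{\quad \PP\{\norm X\le\varepsilon M\}\le(C_d\,\varepsilon)^{c_dk}.\quad}
 \label{eq:main}
\end{equation}
One may take $C_d=2^{d+1}$ and $c_d=(128d)^{-4d}$. In particular,
\begin{equation}
 \norm X_{-p}\asymp_d M\qquad\text{for }0<p\le c_dk/2.
 \label{eq:negative}
\end{equation}
\end{theorem}

The parameter $\sigma$ comes from the theory of the upper tail. For a partition $\pi$ of a set $J\subset[d]$, let $a_\pi$ be the supremum in \eqref{eq:sigma} restricted to products of unit tensors over the blocks of $\pi$, and let $a_\varnothing=M$. Adamczak, Lata{\l}a and Meller \cite{ALM1,ALM2} conjectured that
\begin{equation}
 \norm X_p\asymp_d\sum_{J\subset[d]}\ \sum_{\pi\text{ partition of }J}p^{\abs\pi/2}a_\pi,
 \qquad p\ge1.
 \label{eq:ALM}
\end{equation}
Bednorz, Martynek and Meller \cite{BMM} proved this for $d=2$, and Zhao \cite{Zhao1,Zhao2} for all $d$. The coefficient of $\sqrt p$ in \eqref{eq:ALM} is $\sum_J\sigma_J\asymp_d\sigma$. Theorem~\ref{thm:main} says that this single coefficient controls the distribution of $\norm X$ at all levels below $M/C_d$. Its proof does not use \eqref{eq:ALM}.

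For $d=1$ the number $k$ is the Dvoretzky dimension, and \eqref{eq:main} is due to Lata{\l}a and Oleszkiewicz \cite{LO}; see \cite{KV,PV,Mourtada} for its geometric use and for refinements. Their argument has two ingredients: Gaussian concentration at one scale, and the $B$-theorem \cite{CFM} to pass to smaller scales. Neither is adequate for $d\ge2$. The sublevel sets of $\norm A$ are not convex, and concentration yields too small an exponent. For example,
\[
 X=(g_{1,i}\cdots g_{d,i})_{i\le n}\in\ell_2^n
\]
has $\sigma\le1$ and $M\asymp_d\sqrt n$. Its first coordinate alone gives $\PP\{\norm X\ge2M\}\ge\exp(-C_dn^{1/d})$, whereas \eqref{eq:main} bounds the lower tail by $\exp(-c_dn)$.

For general normed spaces and $d\ge2$, the closest estimate known to us is the Carbery--Wright inequality \cite{CW}, whose exponent is $1/d$ however large $k$ may be. In Euclidean spaces, Herry, Malicet and Poly \cite{HMP} obtained negative moments of every fixed order for the Malliavin derivative along asymptotically normal sequences in a Wiener chaos, and Hu and Paouris \cite{HP} studied projections of simple random tensors.

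The exponent in \eqref{eq:main} is optimal over the class of all chaoses, and none of the $\sigma_J$ can be left out (Proposition~\ref{prop:sharp}). We do not obtain a two-sided formula for each individual chaos. Already for $d=1$, the standard Gaussian vector in $\ell_\infty^n$ has a much lighter lower tail than \eqref{eq:main} indicates.

\section{An analytic family of Gaussian contractions}\label{sec:family}

Until the proof of Theorem~\ref{thm:main}, the space $F$ is complex and $A$ is complex $d$-linear on $(\C^n)^d$. A standard Gaussian vector in $\C^n$ has density $\pi^{-n}e^{-\abs w^2}$. The parameters $M$ and $\sigma$ are defined by \eqref{eq:XM}--\eqref{eq:sigma} with such vectors and with complex tensors. Write
\[
 f(w)=\norm{A(w_1,\dots,w_d)},\qquad w\in(\C^n)^d.
\]
For $\lambda>0$, let $\nu_\lambda$ be the probability measure with density proportional to $e^{-\lambda f(w)-\abs w^2}$, and set
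\[
 m(\lambda)=\int f\,d\nu_\lambda .
\]
Although $\nu_\lambda$ need not be log-concave, it is log-concave in each slot when the others are fixed. This allows us to use the following known property of the F\"ollmer process; see Eldan and Mikulincer \cite[Section 2.1]{EM}. Appendix~\ref{app:martingale} contains a proof.

\begin{lemma}[Martingale representation]\label{lem:martingale}
Let $V$ be a seminorm on $\C^n$, and let $B$ be a Brownian motion in $\C^n$ for which $B_1$ is standard Gaussian. There is a progressively measurable process $\Gamma_t$ of symmetric real-linear operators on $\C^n=\R^{2n}$, with $0\le\Gamma_t\le I$, such that $\int_0^1\Gamma_t\,dB_t$ has density proportional to $e^{-V(w)-\abs w^2}$. If $V$ depends continuously on a parameter, then $\Gamma$ is jointly measurable in that parameter.
\end{lemma}

\begin{proposition}\label{prop:family}
For every $\lambda>0$ there are random elements $z,x,y$ of $(\C^n)^d$, with moments of all orders, for which
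\[
 Z(\alpha,\beta)=z-(1-\alpha)x-\beta y,\qquad\alpha,\beta\in\C,
\]
has the following properties.
\begin{enumerate}
\item[\textup{(i)}] The vector $Z(1,0)=z$ is standard Gaussian, and $Y=Z(0,1)$ has law $\nu_\lambda$.
\item[\textup{(ii)}] If $\Psi\ge0$ has polynomial growth and is convex in each of its $d$ vector arguments, then
\[
 \E\Psi(Z(\alpha,\beta))\le\E\Psi(z)\qquad\text{whenever }\abs\alpha+\abs\beta\le1.
\]
\item[\textup{(iii)}] $\E\abs{x_j}^2\le\lambda m(\lambda)/2$ for every $j\le d$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct the slots in the order $j=d,d-1,\dots,1$. Let $\cG_j$ be generated by all the randomness used for the slots after $j$, and suppose that $Y_{>j}=(Y_{j+1},\dots,Y_d)$ has the corresponding marginal law of $\nu_\lambda$. Given $\cG_j$, draw an auxiliary $U\in(\C^n)^{j-1}$ from the conditional law under $\nu_\lambda$ of the first $j-1$ slots, given that the last $d-j$ slots equal $Y_{>j}$. Then take a new independent Brownian motion $B$ and apply Lemma~\ref{lem:martingale} to the seminorm
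\[
 V(w)=\lambda f(U,w,Y_{>j}).
\]
Split $\Delta_t=I-\Gamma_t$ into its complex-linear and antilinear parts,
\[
 L_t=\tfrac12\bigl(\Delta_t+i^{-1}\Delta_t\,i\bigr),\qquad N_t=\Delta_t-L_t,
\]
where a complex number stands for the operator of multiplication by it. Define
\[
 z_j=B_1,\qquad x_j=\int_0^1L_t\,dB_t,\qquad y_j=\int_0^1N_t\,dB_t.
\]
Then $Y_j=z_j-x_j-y_j=\int_0^1\Gamma_t\,dB_t$, so $(U,Y_j,Y_{>j})$ has law $\nu_\lambda$. We discard $U$ and continue with slot $j-1$. Since $z_j$ is standard Gaussian and independent of $\cG_j$, this proves (i).

For (ii), observe that
\[
 Z_j(\alpha,\beta)=\int_0^1T_t\,dB_t,\qquad T_t=I-L_t+\alpha L_t-\beta N_t.
\]
We claim that $T_t$ is a contraction when $\abs\alpha+\abs\beta\le1$. This set is the convex hull of the two circles $\{\abs\alpha=1,\ \beta=0\}$ and $\{\alpha=0,\ \abs\beta=1\}$, and $T_t$ is affine in $(\alpha,\beta)$, so it suffices to consider these circles. The operator $L_t$ is Hermitian with spectrum in $[0,1]$. On the first circle $T_t$ is therefore normal, with eigenvalues $1-l+\alpha l$, $0\le l\le1$, of modulus at most one. On the second circle write $\beta=e^{2i\theta}$. Antilinearity of $N_t$ gives $T_t=e^{i\theta}\Gamma_te^{-i\theta}$, and the claim follows.

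We now use Maurey's comparison argument (compare \cite[Proposition 3.1]{BK}). With another independent Brownian motion $B'$, L\'evy's characterization shows that
\[
 \int_0^1T_t\,dB_t+\int_0^1(I-T_tT_t^T)^{1/2}\,dB'_t
\]
is standard Gaussian conditionally on $\cG_j$ and $U$. The second integral has mean zero given $\cG_j$, $U$ and $B$. By Jensen's inequality, the conditional law of $Z_j(\alpha,\beta)$ given $\cG_j$ is dominated by the standard Gaussian law in the convex order. Apply this with $j=1$, noting that $Z_2,\dots,Z_d$ are $\cG_1$-measurable. The Gaussian average of $\Psi$ over the first slot is again convex in each remaining argument. We may therefore repeat the step for $j=2,\dots,d$, which proves (ii).

Finally, with traces and Hilbert--Schmidt norms taken on $\R^{2n}$,
\[
 \norm{L_t}_{\HS}^2\le\tr(I-\Gamma_t)^2\le\tr(I-\Gamma_t^2).
\]
It\^o's isometry gives $\E\abs{x_j}^2\le n-\E\abs{Y_j}^2$. Substitute $rw_j$ for $w_j$ in the integral $\int e^{-\lambda f(w)-\abs w^2}\,dw$ and differentiate at $r=1$. As $f$ is homogeneous of degree one in $w_j$, the result is
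\[
 2n-2\E\abs{Y_j}^2-\lambda m(\lambda)=0.
\]
This proves (iii).
\end{proof}

\section{The comparison of means}

Put
\[
 s=\frac1{8d},\qquad\rho=\sqrt{1-s^2}.
\]
Let $z$ be standard Gaussian in $(\C^n)^d$, let $\xi$ be an independent copy, and set $\widetilde z=\rho z+s\xi$. Choose a functional $\varphi$ in the unit ball of $F^*$, as a Borel function of $\widetilde z$, such that
\[
 \varphi(A(\widetilde z))=f(\widetilde z).
\]
The first lemma bounds the response of $f$ to a perturbation that may depend on $z$ in any way, but does not see the noise $\xi$.

\begin{lemma}\label{lem:response}
Let $u=(u_1,\dots,u_d)$ be square integrable, with $(z,u)$ independent of $\xi$, and let
\[
 R_j=\E\,\varphi\bigl(A(\widetilde z_1,\dots,\widetilde z_{j-1},u_j,\widetilde z_{j+1},\dots,\widetilde z_d)\bigr).
\]
Then
\begin{equation}
 \abs{R_j}\le(2/s)^{d-1}\sigma\,(\E\abs{u_j}^2)^{1/2},
 \qquad
 \re\sum_jR_j\le\frac{\sqrt2}s\bigl(\Var f(z)\;\E\abs u^2\bigr)^{1/2}.
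 \label{eq:response}
\end{equation}
\end{lemma}

\begin{proof}
Replacing $u$ by $\E(u\mid z)$, we may assume that $u$ is a function of $z$. For the first bound take $j=1$, and put $\eta=sz-\rho\xi$. Then $\widetilde z$ and $\eta$ are independent standard Gaussian vectors, and
\begin{equation}
 s\widetilde z=\rho\eta+\xi.
 \label{eq:split}
\end{equation}
Thus $\widetilde z$ is a sum of a part independent of $\varphi$ and a part independent of $u$. Use \eqref{eq:split} in the slots $2,\dots,d$. This expresses $R_1$ as a sum of $2^{d-1}$ terms
\[
 \E\,\varphi\bigl(A(u_1,\eta_I,\xi_K)\bigr),\qquad I\sqcup K=\{2,\dots,d\},
\]
with coefficients of modulus at most $s^{-(d-1)}$.

Fix $I$. As independent coordinates on the probability space, take $(\widetilde z_l,\eta_l)$ for $l\in I$ and $(z_l,\xi_l)$ for $l\notin I$. Neither $\varphi$ nor $\xi_K$ depends on $\eta_I$. Integrating over $\eta_I$ first, the term becomes
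\[
 \E\,\varphi\bigl(A(h,\xi_K)\bigr),\qquad
 h=\E_{\eta_I}\Bigl[u_1\otimes\bigotimes_{l\in I}\eta_l\Bigr].
\]
The coordinates of $\bigotimes_{l\in I}\eta_l$ are orthonormal, so Bessel's inequality gives $\E\abs h^2\le\E\abs{u_1}^2$. Moreover, $h$ is a function of $\widetilde z_l$, $l\in I$, and of $z_l$, $l\notin I$. It is therefore independent of $\xi_K$, and
\[
 \bigl|\E\,\varphi\bigl(A(h,\xi_K)\bigr)\bigr|\le\E\norm{A(h,\xi_K)}
 \le\sigma_{\{1\}\cup I}\,\E\abs h\le\sigma(\E\abs{u_1}^2)^{1/2}.
\]
Summing over $I$ proves the first bound.

For the second, $f$ is locally Lipschitz, hence almost surely differentiable at $\widetilde z$. The function $f-\re\varphi\circ A$ is nonnegative and vanishes at $\widetilde z$, so its gradient there is zero. In terms of the real inner product, Gaussian integration by parts then gives
\[
 \re\sum_jR_j=\E\ip{\nabla f(\widetilde z)}u=\frac2s\,\E\bigl\langle\E_\xi[f(\widetilde z)\xi],u\bigr\rangle.
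\]
The real coordinates of $\sqrt2\,\xi$ are centered and orthonormal. Hence $\abs{\E_\xi[f(\widetilde z)\xi]}^2\le\frac12\Var_\xi f(\widetilde z)$, and the expectation of the right side is at most $\frac12\Var f(z)$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

The splitting \eqref{eq:split} is a one-step form of the forward--backward decomposition of Lyons and Zheng \cite{LZ}. Zhao's Gaussian bridge \cite[Theorem 3.4]{Zhao2} uses a closely related pair of independence relations to prove \eqref{eq:ALM}.

Lemma~\ref{lem:response} controls only a first derivative. The next lemma shows that, along the family of Proposition~\ref{prop:family}, nothing more is needed.

\begin{lemma}\label{lem:harnack}
Let $\Phi$ be a polynomial of degree at most $d$ on $\C^2$, with $\abs\Phi\le1$ on $\{\abs\alpha+\abs\beta\le1\}$. If $\Phi(1,0)=1$ and $\re\partial_\alpha\Phi(1,0)\le1/(64d)$, then $\abs{\Phi(0,1)}\ge2/3$.
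\end{lemma}

\begin{proof}
The function $v(\alpha)=1-\re\Phi(\alpha,0)$ is harmonic and nonnegative on the unit disc, and $v(1)=0$. Harnack's inequality gives $v(r)\ge v(0)(1-r)/(1+r)$ for $0<r<1$. Divide by $1-r$ and let $r\to1$ to obtain
\[
 v(0)\le2\re\partial_\alpha\Phi(1,0)\le\frac1{32d}.
\]
Write $\Phi(0,\beta)=\sum_{l=0}^db_l\beta^l$. We have just shown that $\abs{b_0}\ge1-1/(32d)$. Parseval's identity on the unit circle gives $\sum_l\abs{b_l}^2\le1$, so $\sum_{l\ge1}\abs{b_l}^2\le1/(16d)$ and $\sum_{l\ge1}\abs{b_l}\le1/4$. Hence $\abs{\Phi(0,1)}\ge1-\frac1{32}-\frac14>\frac23$.
\end{proof}

Define
\begin{equation}
 \kappa=\max\Bigl\{\frac{M^2}{(64d)^{4d}\sigma^2},\ \frac{M^2}{2^{18}d^5\Var f(z)}\Bigr\}.
 \label{eq:kappa}
\end{equation}

\begin{proposition}\label{prop:mean}
For every $\lambda>0$,
\begin{equation}
 \boxed{\quad m(\lambda)\ge\min\{M/2,\ \kappa/\lambda\}.\quad}
 \label{eq:mean}
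\end{equation}
\end{proposition}

\begin{proof}
Assume that $\lambda m(\lambda)\le\kappa$. We must show that $m(\lambda)\ge M/2$. Take $z,x,y$ from Proposition~\ref{prop:family}, let $\xi$ be independent of them, and define $\widetilde z$ and $\varphi$ as above. Consider
\[
 \Phi(\alpha,\beta)=\frac1M\,\E\,\varphi\bigl(A(\rho Z(\alpha,\beta)+s\xi)\bigr).
\]
Since $A$ is complex multilinear and $\varphi$ is complex linear, $\Phi$ is a polynomial of degree at most $d$. The choice of $\varphi$ gives $\Phi(1,0)=1$. Property (ii), applied to $\Psi(w)=\E_\xi f(\rho w+s\xi)$, gives $\abs\Phi\le1$ on $\{\abs\alpha+\abs\beta\le1\}$.

Next, $\partial_\alpha\Phi(1,0)=\rho M^{-1}\sum_jR_j$, where the $R_j$ are formed with $u=x$. By \eqref{eq:response} and property (iii),
\[
 M\re\partial_\alpha\Phi(1,0)
 \le\sqrt\kappa\,\min\Bigl\{d(16d)^{d-1}\sigma,\ 8d^{3/2}\sqrt{\Var f(z)}\Bigr\}\le\frac M{64d}.
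\]
The last step uses whichever entry of the minimum corresponds to the maximum in \eqref{eq:kappa}. Lemma~\ref{lem:harnack} now yields
\[
 \E f(\rho Y+s\xi)\ge M\abs{\Phi(0,1)}\ge\tfrac23M.
\]
It remains to remove the noise. Property (ii) gives $\E\norm{A(\xi_I,Y_{I^c})}\le M$ for every $I\subset[d]$. Expanding by multilinearity,
\[
 \E f(\rho Y+s\xi)\le m(\lambda)+\bigl((1+s)^d-1\bigr)M\le m(\lambda)+\tfrac17M.
\]
Therefore $m(\lambda)\ge(\frac23-\frac17)M>M/2$.
\end{proof}

\begin{theorem}[Complex chaoses]\label{thm:complex}
With $\kappa$ given by \eqref{eq:kappa}, for every $\varepsilon>0$,
\begin{equation}
 \PP\{f(z)\le\varepsilon M\}\le(2\varepsilon)^\kappa.
 \label{eq:complex}
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $\varepsilon\le1/2$. The function $\psi(\lambda)=-\log\E e^{-\lambda f(z)}$ vanishes at zero and has derivative $m(\lambda)$. Integrating \eqref{eq:mean}, with $\lambda_0=2\kappa/M$, gives
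\[
 \psi(\lambda)\ge\kappa+\kappa\log(\lambda/\lambda_0),\qquad\lambda\ge\lambda_0.
\]
Take $\lambda=\kappa/(\varepsilon M)$. Markov's inequality bounds the probability in \eqref{eq:complex} by $e^{\kappa-\psi(\lambda)}\le(2\varepsilon)^\kappa$.
\end{proof}

Through the second entry of \eqref{eq:kappa}, Theorem~\ref{thm:complex} also extends the variance-sensitive small-ball bound of Paouris and Valettas \cite{PV} to complex chaoses, with polynomial dependence on the order.

To return to real chaoses we use a standard decoupling inequality (see, for instance, \cite{CTV}). Let $g_j^0,g_j^1$, $j\le d$, be independent standard Gaussian vectors in $\R^n$, and write $g^\omega=(g_1^{\omega_1},\dots,g_d^{\omega_d})$ for $\omega\in\{0,1\}^d$. For every Borel set $E\subset(\R^n)^d$,
\begin{equation}
 \PP\{(g_1,\dots,g_d)\in E\}^{2^d}\le\PP\{g^\omega\in E\text{ for all }\omega\}.
 \label{eq:box}
\end{equation}
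Indeed, given the other slots, an event occurs for two independent copies of one slot with probability equal to the square of its conditional probability. Apply this observation and the Cauchy--Schwarz inequality to each of the $d$ slots in turn.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Now $F$ and $A$ are real. Equip $F_\C=F\oplus iF$ with the complex norm $\norm w=\sup_\theta\norm{\re(e^{i\theta}w)}$, which extends the norm of $F$. Let $A_\C$ be the complexification of $A$, with parameters $M_\C$, $\sigma_\C$ and $\kappa$. For $z_j=(g_j^0+ig_j^1)/\sqrt2$,
\begin{equation}
 A_\C(z)=2^{-d/2}\sum_\omega i^{\omega_1+\dots+\omega_d}A(g^\omega).
 \label{eq:complexify}
\end{equation}
Conditioning on $g_1^0,\dots,g_d^0$ gives $M_\C\ge2^{-d/2}M$. If $J\ne\varnothing$ and $a+ib$ is a unit tensor on the slots of $J$, the same expansion in the other slots gives
\[
 \E\norm{A_\C(a+ib,z_{J^c})}\le2^{(d-\abs J)/2}(\abs a+\abs b)\,\sigma\le2^{d/2}\sigma.
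\]
Thus $\sigma_\C\le2^{d/2}\sigma$ and $\kappa\ge4^{-d}(64d)^{-4d}k\ge2^dc_dk$.

If $\norm{A(g^\omega)}\le\varepsilon M$ for all $\omega$, then \eqref{eq:complexify} shows that $\norm{A_\C(z)}\le2^d\varepsilon M_\C$. By \eqref{eq:box} and Theorem~\ref{thm:complex},
\[
 \PP\{\norm X\le\varepsilon M\}^{2^d}\le(2^{d+1}\varepsilon)^\kappa.
\]
This proves \eqref{eq:main} when $2^{d+1}\varepsilon\le1$; otherwise there is nothing to prove.

For \eqref{eq:negative}, put $q=c_dk$. By \eqref{eq:main}, the variable $C_d\norm X/M$ stochastically dominates $U^{1/q}$, where $U$ is uniform on $[0,1]$. Since $\E U^{-1/2}=2$,
\[
 M\ge\norm X_{-p}\ge\norm X_{-q/2}\ge4^{-1/q}M/C_d,\qquad0<p\le q/2.
\]
Finally, $A(x,g_{J^c})=\E\bigl[\ip x{\bigotimes_{j\in J}g_j}X\bigm|g_{J^c}\bigr]$, so $\sigma\le\norm X_2$. The equivalence of moments of Gaussian chaoses \cite[Section 3.2]{LT} gives $\norm X_2\asymp_dM$. Hence $q$ is bounded below in terms of $d$, and \eqref{eq:negative} follows.
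\end{proof}

\begin{remark}[Why complex scalars are needed]
Expanding $A(Y)$ around $z$ produces terms in which several slots are perturbed at once. Direct estimates of these terms bring in the higher powers of $p$ from \eqref{eq:ALM}. Lemma~\ref{lem:harnack} disposes of them using only the bound $\abs\Phi\le1$. Its real analogue is false: the polynomial $(3\alpha-\alpha^3)/2$ is bounded by one on $[-1,1]$ and has value one and derivative zero at $\alpha=1$, yet it vanishes at the origin. The use of complex analysis in place of convexity in Gaussian inequalities has precedents in \cite{Berndtsson,Cordero}.
\end{remark}

\begin{remark}[Infinitely many variables]
Theorem~\ref{thm:main} holds with the same constants for a decoupled chaos in a Banach space whose partial sums $X_n$, taken over indices at most $n$, converge in $L_1$. Indeed, $\E\norm{X_n}\to M$, and Jensen's inequality shows that the parameter $\sigma$ of $X_n$ is at most that of $X$. One then passes to the limit in \eqref{eq:main}.
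\end{remark}

\section{Banach-space-valued polynomials}

Let $Q:\R^n\to F$ be a polynomial of degree $d\ge1$ with values in a real normed space. Its $d$th derivative $A=D^dQ$ is a constant $d$-linear map. Let $M$, $\sigma$ and $k$ be the parameters of this map, and let $g$ be standard Gaussian in $\R^n$. From now on the values of $c_d$ and $C_d$ may differ from those in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:polynomial}
For every $\varepsilon>0$,
\begin{equation}
 \boxed{\quad\sup_{v\in F}\PP\{\norm{Q(g)-v}\le\varepsilon M\}\le(C_d\,\varepsilon)^{c_dk}.\quad}
 \label{eq:polynomial}
\end{equation}
\end{theorem}

\begin{proof}
Realize $g$ as $(g_1+\dots+g_d)/\sqrt d$, and put $h_j=(g_j^1-g_j^0)/\sqrt d$. A $d$-fold finite difference annihilates all terms of degree less than $d$, so
\[
 \sum_{\omega\in\{0,1\}^d}(-1)^{d-\omega_1-\dots-\omega_d}
 \Bigl(Q\Bigl(\frac{g_1^{\omega_1}+\dots+g_d^{\omega_d}}{\sqrt d}\Bigr)-v\Bigr)=A(h_1,\dots,h_d).
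\]
The right side has the law of $(2/d)^{d/2}X$. Hence \eqref{eq:box} gives
\[
 \PP\{\norm{Q(g)-v}\le\varepsilon M\}^{2^d}\le\PP\{\norm X\le(2d)^{d/2}\varepsilon M\},
\]
and Theorem~\ref{thm:main} applies.
\end{proof}

When $Q(g)$ lies in the $d$th Wiener chaos, the usual decoupling inequalities give $\norm{Q(g)}_p\asymp_d\norm X_p$ for $p\ge1$; see \cite[Proposition 2.11]{ALM2}. In that case $M$ may be replaced by $\E\norm{Q(g)}$ throughout \eqref{eq:polynomial}.

We record the quadratic case in the notation of \cite{BMM}. Let $a_{ij}=a_{ji}\in F$, not all zero, and set
\begin{align*}
 Q(g)&=\sum_{i,j}a_{ij}(g_ig_j-\delta_{ij}),& M_Q&=\E\norm{Q(g)},\\
 H_F&=\sup_{\sum x_{ij}^2\le1}\Bigl\|\sum_{i,j}a_{ij}x_{ij}\Bigr\|,&
 B_0&=\sup_{\abs x\le1}\E\Bigl\|\sum_{i\ne j}a_{ij}g_ix_j\Bigr\|,
\end{align*}
where $g_i$ here denotes the $i$th coordinate of $g$. Theorem 4.1 of \cite{BMM} bounds $\norm{Q(g)}_p$ by a constant times $M_Q+\sqrt p\,(B_0+H_F)+pD_F$, with $D_F$ the norm of the bilinear map defined by $(a_{ij})$. The corresponding lower-tail bound does not involve $D_F$.

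\begin{corollary}[Lower-tail Hanson--Wright bound]\label{cor:HW}
There are absolute constants $c,C>0$ such that, for all $v\in F$ and $\varepsilon>0$,
\[
 \PP\{\norm{Q(g)-v}\le\varepsilon M_Q\}\le(C\varepsilon)^{cM_Q^2/(B_0+H_F)^2}.
\]
\end{corollary}

\begin{proof}
Here $A(x,y)=2\sum a_{ij}x_iy_j$. If $g'$ is an independent copy of $g$, then
\[
 Q(g)-Q(g')=A\Bigl(\frac{g+g'}{\sqrt2},\frac{g-g'}{\sqrt2}\Bigr).
\]
The right side has the law of $X$, so Jensen's inequality gives $M_Q\le M$. We have $\sigma_{\{1,2\}}=2H_F$. Since $\E\norm{\sum_ia_{ii}g_ix_i}\le H_F\abs x$, we also have $\sigma_{\{1\}}=\sigma_{\{2\}}\le2(B_0+H_F)$. Insert these bounds in \eqref{eq:polynomial}.
\end{proof}

Klartag and Vershynin \cite{KV} used the case $d=1$ of \eqref{eq:main} to obtain the lower inclusion in Dvoretzky's theorem. A net argument gives a multilinear version, at the cost of a logarithm.

\begin{corollary}\label{cor:dvoretzky}
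Let $A$ be as in Theorem~\ref{thm:main}, and let $G_1,\dots,G_d$ be independent $n\times\ell$ standard Gaussian matrices, where $\ell\log(\ell+1)\le c_dk$. With probability at least $1/2$,
\[
 \norm{A(G_1u_1,\dots,G_du_d)}\ge c_dM\abs{u_1}\cdots\abs{u_d}\qquad\text{for all }u_1,\dots,u_d\in\R^\ell.
\]
\end{corollary}

\begin{proof}
Expansion in the coordinate bases shows that the norm $K$ of the restricted multilinear map satisfies $\E K\le\ell^dM$. Thus $K\le4\ell^dM$ with probability at least $3/4$. Choose $\varepsilon=\varepsilon(d)\le1$ so that the right side of \eqref{eq:main} is at most $e^{-c'k}$, with $c'=c'(d)>0$. Take a $\delta$-net of the unit sphere of $\R^\ell$, with $\delta=\varepsilon/(8d\ell^d)$. Its $d$-fold product has at most $(3/\delta)^{d\ell}$ points, and at each of them the restricted map has the law of $X$. If $c_d$ is small enough, then $(3/\delta)^{d\ell}e^{-c'k}\le1/4$. With probability at least $1/2$, the norm therefore exceeds $\varepsilon M-d\delta K\ge\varepsilon M/2$ at every tuple of unit vectors.
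\end{proof}

We turn to the optimality of the exponent.

\begin{proposition}\label{prop:sharp}
Let $J\subset[d]$ be nonempty and let $\ell,r\ge1$ be integers. There is a decoupled chaos of order $d$ in a Euclidean space for which
\[
 M\asymp_d\sqrt\ell,\qquad\sigma_J\le1,\qquad\sigma_I\le r^{-1/2}\quad(I\ne J,\ I\ne\varnothing),\qquad\E\norm X^{-\ell}=\infty.
\]
Hence the order $k$ in \eqref{eq:main} and \eqref{eq:negative} cannot be increased, and both estimates fail if $\sigma_J$ is omitted from the definition of $\sigma$.
\end{proposition}

\begin{proof}
Let $n=\ell r$, and divide $[n]$ into sets $S_1,\dots,S_\ell$ of size $r$. Put
\[
 X=\Bigl(\frac1{\sqrt r}\sum_{l=1}^\ell\sum_{i\in S_l}\Bigl(\prod_{j\in J}g_{j,i}\Bigr)e_l\Bigr)\otimes\bigotimes_{j\notin J}\frac{g_j}{\sqrt n}.
\]
Then $\E\norm X^2=\ell$, so $M\asymp_d\sqrt\ell$. The parameter $\sigma_I$ is at most the norm of the operator $x\mapsto A(x,g_{I^c})$ with values in $L_2$. This operator is a tensor product, so its norm is the product of the norms of its factors. A slot $j\notin J$ contributes $n^{-1/2}$ if $j\in I$, and $1$ otherwise. The first factor of $X$ contributes $1$ if $I\supset J$, $\sqrt\ell$ if $I\cap J=\varnothing$, and $r^{-1/2}$ in the remaining cases. This gives the stated bounds.

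Conditionally on all slots except one from $J$, the vector $X$ is centered Gaussian in a space of dimension at most $\ell$. Its negative moment of order $\ell$ is therefore infinite. For the last assertion, fix $\ell$ and let $r\to\infty$.
\end{proof}

\begin{remark}[Terms of lower degree]
In Theorem~\ref{thm:polynomial} one cannot replace the parameters of $D^dQ$ by those of the whole polynomial. Let $\gamma,\gamma'$ be standard Gaussian variables and $g$ a standard Gaussian vector in $\R^n$, all independent, and take $Q=(1+n^{-1/2}\gamma\gamma')g\in\ell_2^n$. Then $\E\norm Q$ is of order $\sqrt n$, and both chaos components of $Q$ have $\sigma$ bounded by an absolute constant. Nevertheless, the scalar factor has modulus at most $\varepsilon\in(0,1)$ with probability at least $c\,\varepsilon\,e^{-C\sqrt n}$.
\end{remark}

\appendix
\section{A direct construction of the martingale}\label{app:martingale}

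We prove Lemma~\ref{lem:martingale} by the usual computation for the F\"ollmer process. After rescaling, we may work in $\R^q$, $q=2n$, with a standard real Brownian motion $B$. The target law $\mu$ then has density proportional to $e^{-V(w)-\abs w^2/2}$. For $0\le t<1$ define
\[
 h(t,w)=\E e^{-V(w+B_1-B_t)},\qquad b=\nabla\log h,\qquad H=\nabla^2\log h.
\]
The function $h$ is smooth and positive, and $\abs b$ is bounded by the Lipschitz constant of $V$. Pr\'ekopa's theorem gives $H\le0$. On the other hand, differentiation under the integral shows that $(1-t)(I+(1-t)H(t,w))$ is the covariance matrix of the probability density proportional to
\[
 y\mapsto\exp\Bigl(-V(y)-\frac{\abs{y-w}^2}{2(1-t)}\Bigr).
\]
Consequently,
\begin{equation}
 0\le I+(1-t)H\le I.
 \label{eq:hessian}
\end{equation}

Thus $b$ is bounded, and Lipschitz in $w$ uniformly on every interval $[0,1-\delta]$. The equation
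\[
 dW_t=b(t,W_t)\,dt+dB_t,\qquad W_0=0,
\]
has a unique strong solution, which extends continuously to $t=1$. It is the $h$-transform of Brownian motion: by Girsanov's theorem, its law on $[0,t]$ has density $h(t,w_t)/h(0,0)$ with respect to Wiener measure. Letting $t\to1$ shows that $W_1$ has law $\mu$.

The backward heat equation for $h$ implies $\partial_tb+\frac12\Delta b+Hb=0$. It\^o's formula therefore gives $d\bigl[b(t,W_t)\bigr]=H(t,W_t)\,dB_t$. The process $a_t=W_t+(1-t)b(t,W_t)$ accordingly satisfies
\[
 da_t=\Gamma_t\,dB_t,\qquad\Gamma_t=I+(1-t)H(t,W_t).
\]
Since $V$ is even, $a_0=b(0,0)=0$. Since $b$ is bounded, $a_t\to W_1$ as $t\to1$. Hence $W_1=\int_0^1\Gamma_t\,dB_t$, and \eqref{eq:hessian} gives the required bounds on $\Gamma$. If $V$ depends continuously on a parameter, then so do $b$ and $H$, and Picard iteration produces a jointly measurable solution $W$. This completes the proof of Lemma~\ref{lem:martingale}.

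\end{document}
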